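\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{nota}[thm]{Notation}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\lag}{\mathcal L}
\newcommand{\Ls}{{\mathcal L}_{\rm space}}
\newcommand{\cO}{\mathcal O}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lara}{\la\,,\,\ra}
\newcommand{\eps}{\epsilon}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\Pf}{\noindent{\bf Proof.} }
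\newcommand{\eop}{\begin{flushright}{\bf Q.E.D.}\end{flushright}}

\begin{document}

\title{On the scheme of Lagrangian subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the scheme $\lag$ of Lagrangian subalgebras of the Lie algebra of
a connected reductive group $D$, for an arbitrary non-degenerate invariant
symmetric form, over an algebraically closed field of any characteristic other
than $2$ and $3$. We prove that $\lag$ is reduced and find its local equations,
which in characteristic zero are quadratic monomials. We classify the
irreducible components and show that they and all their scheme-theoretic
intersections are smooth. The $D$-orbit closures are smooth spherical varieties.
In characteristics $5$ and $7$ there are new components, coming from the Witt
algebra, and in characteristic $3$ an orbit closure can be singular.
\end{abstract}

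\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p\neq 2$, and let
$\fd$ be a Lie algebra over $k$ of dimension $2n$ carrying a non-degenerate
invariant symmetric form $\lara$. An isotropic subspace $\fl\subset\fd$ of
dimension $n$ is called {\it Lagrangian}. Since $\fl=\fl^\perp$, it is a
subalgebra exactly when the alternating form $\la[x,y],z\ra$ vanishes on it.
These equations define a closed subscheme $\lag(\fd)$ of the Grassmannian, the
{\it scheme of Lagrangian subalgebras}. For a commutative $k$-algebra $R$, its
$R$-points are the isotropic direct summands of rank $n$ of $\fd\otimes R$ that
are closed under the bracket.

The interest in $\lag(\fd)$ comes from Drinfeld's description \cite{Dr} of
Poisson homogeneous spaces by Lagrangian subalgebras. The underlying variety
parametrizes these subalgebras, and the scheme structure records their
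infinitesimal deformations. Both can be well or badly behaved, depending on $\fd$.

\begin{exam}\label{ex-intro1}
Let $\fg$ be a complex semi-simple Lie algebra with adjoint group $G$, and give
$\fd=\fg\oplus\fg$ the difference of the two Killing forms. Starting from
Karolinsky's list \cite{Ka} of the Lagrangian subalgebras, Evens and Lu
\cite[\S2]{EL2} proved that the $(G\times G)$-orbit closures in the variety
$\lag(\fd)_{\rm red}$ are smooth and spherical. They also classified its
irreducible components and proved that each is smooth. One of the components is
the De Concini--Procesi compactification \cite{DP} of $G$.
\end{exam}

\begin{exam}\label{ex-intro2}
Let $\fd=\fg\ltimes\fg^*$ with the natural pairing. The Lagrangian subspaces
transversal to $\fg$ are the graphs of the elements $t\in\wedge^2\fg$, and in this
chart $\lag(\fd)$ is defined by $[t,t]=0$. If $\dim\fg=3$, this is one quadratic
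equation in three variables. It has rank $3$ for $\mathfrak{sl}_2$ and rank $1$
for the Heisenberg algebra. So $\lag(\fd)$ has a singular irreducible component
in the first case and is not reduced in the second. The closed orbits for complex
semi-simple $\fg$ are described in \cite{ELi}.
\end{exam}

In this paper $\fd$ is the Lie algebra of an arbitrary connected reductive group
$D$, the form is an arbitrary $D$-invariant one, and $p\neq2,3$. We write
$\lag=\lag(\fd)$.

Over $\mathbb C$, the points of $\lag$ were classified in this generality by
Delorme \cite{De}. Lu and Yakimov \cite{LY} computed their normalizers and
extended the regularity theorem of \cite{EL2} for the Poisson structure to all
Lagrangian splittings. The geometry of $\lag_{\rm red}$ was worked out in
\cite{EL2} for $\fg\oplus\fg$ and for the sum of $\fg$ with a Cartan subalgebra,
and in \cite{EL1} for a real analogue. It is observed in \cite{EL1} that
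components can meet. All of these papers work in characteristic zero and with
the reduced variety. To our knowledge, neither the reducedness of $\lag$ nor its
local equations have been established before, even in Example \ref{ex-intro1}.

We do not use the classifications of Karolinsky and Delorme. Instead we solve
the equations of $\lag$ on one open set, and the classification is a consequence.
The open set is modeled on the local structure theorems of \cite{DP} and
\cite{BLV}. The closest precedent for the method is Hivert's work \cite{Hi} on the
subspaces of maximal dimension in a complex semi-simple $\fg$ on which
$\la[x,y],z\ra$ vanishes. He shows, by a computation at a Borel subalgebra, that
they form a smooth scheme, and he gives a chart of the same type as ours.

We now state the main results. Let $\fh$ be the Lie algebra of a maximal torus of
$D$, let $N^-$ be a maximal unipotent subgroup normalized by this torus, and let
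$\Ls(\fh)$ be the variety of Lagrangian subspaces of $\fh$. In Section
\ref{sec-blocks} we single out certain pairs of simple roots, called {\it blocks}.
Each block contributes one or two elements $\lambda$ to a finite set $\Lambda$ of
weights, and the corresponding vectors $H_\lambda\in\fh$ are isotropic. We prove
(Proposition \ref{prop-slice}, Theorem \ref{thm-structure} and Theorem
\ref{thm-local}):

\smallskip
{\it
1) $\lag$ is covered by the $D$-translates of an open subscheme isomorphic to
\[
N^-\times\{(V,x)\in\Ls(\fh)\times k^\Lambda:\ x_\lambda H_\lambda\in V
\text{ for all }\lambda\in\Lambda\};
\]

2) $\lag$ is reduced;

3) If the simple roots are linearly independent on $\fh$, for instance if $p=0$,
then $\lag$ is Zariski locally defined in an affine space by explicit square-free
quadratic monomials.}
\smallskip

In Section \ref{sec-geometry} we derive the global geometry (Theorem
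\ref{thm-orbits}, Corollary \ref{cor-pi} and Theorem \ref{thm-components}):

\smallskip
{\it
1) The $D$-orbits in $\lag$ are labeled by the pairs $(V,J)$, where
$V\in\Ls(\fh)$ and $J$ is a set of blocks whose vectors $H_\lambda$ lie in $V$.
Every orbit closure is a smooth spherical variety;

2) There is a $D$-invariant morphism $\lag\to\Ls(\fh)$, and each of its
scheme-theoretic fibers is an orbit closure;

3) The irreducible components of $\lag$ are labeled by explicit pairs $(J,\eps)$
with $\eps\in\{0,1\}$. They are smooth, and the scheme-theoretic intersection of
any family of them is empty or is smooth and irreducible.}
\smallskip

In characteristics $5$ and $7$ these statements include Lagrangian subalgebras
with no counterpart over $\mathbb C$ (Example \ref{ex-witt}). In Section
\ref{sec-other} we remove the assumption that $\dim\fd$ is even. We also show
that smoothness of orbit closures fails for $p=3$, so that among the
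characteristics $p\neq2$ our range is exactly the one in which all of the above
statements hold. We do not know whether reducedness and smoothness of the
components survive when $p=3$.

\section{Isotropic sums of roots}\label{sec-blocks}

Unless we say otherwise, $p=0$ or $p\geq5$. The group $D\neq\{1\}$ is connected and
reductive, $\dim\fd=2n$, and $\lara$ is a non-degenerate $D$-invariant symmetric
form on $\fd$. We refer to \cite{Sp} for the structure of reductive groups.

\subsection{Lagrangian subspaces}\label{sec-space}

We recall some standard facts (see \cite[Ch.~XVI]{EKM}). Let $U$ be a space of
dimension $2z$ with a non-degenerate symmetric form, and let $\Ls(U)$ be the
scheme of its Lagrangian subspaces. It is smooth and projective of dimension
$z(z-1)/2$. For $z>0$ it has two connected components, each an $SO(U)$-orbit, and
$V,V'$ lie in the same component if and only if $z-\dim(V\cap V')$ is even. For a
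subspace $A\subset U$, the closed subscheme defined by the condition $A\subset V$
is empty if $A$ is not isotropic, and is isomorphic to $\Ls(A^\perp/A)$ otherwise.

\subsection{Roots}

\begin{nota}
Fix opposite Borel subgroups $B=HN$ and $B^-=HN^-$, with Lie algebras
$\fb=\fh+\fn$ and $\fb^-=\fh+\fn^-$. Let $\Gamma\subset\Sigma^+\subset\Sigma$ be the
sets of simple roots, positive roots and all roots, and let $\fd_\alpha$ be the
root spaces. By $H$-invariance, the form is non-degenerate on $\fh$ and pairs
$\fd_\alpha$ with $\fd_{-\alpha}$. Write $\dim\fh=2r$, so that $n=r+|\Sigma^+|$.

For a character $\mu$ of $H$, we denote its differential also by $\mu$ and define
$H_\mu\in\fh$ by $\la H_\mu,v\ra=\mu(v)$. Choose $E_\alpha\in\fd_\alpha$ with
$\la E_\alpha,E_{-\alpha}\ra=1$. For $\beta\neq-\alpha$ write
$[E_\alpha,E_\beta]=N_{\alpha,\beta}E_{\alpha+\beta}$, where $N_{\alpha,\beta}=0$ if
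$\alpha+\beta\notin\Sigma$. The structure constants of a Chevalley basis are
$\pm1,\pm2,\pm3$, so $N_{\alpha,\beta}\neq0$ if $\alpha+\beta\in\Sigma$.

For $S\subset\Gamma$, let $[S]$ be the set of roots spanned by $S$, let
$[S]^+=[S]\cap\Sigma^+$, let $P_S=M_SN_S$ be the standard parabolic subgroup, with
Lie algebra $\fp_S=\fm_S+\fn_S$, and let $G_S$ be the derived group of $M_S$.
\end{nota}

Invariance gives $[E_\alpha,E_{-\alpha}]=H_\alpha$. This bracket is a multiple of the
coroot vector $h_\alpha\in\fh$, which satisfies $\alpha(h_\alpha)=2$. In particular
$H_\alpha\neq0$, and we obtain
\begin{equation}\label{eq-coroot}
\la H_\alpha,H_\alpha\ra\neq0,\qquad
h_\alpha=\frac{2H_\alpha}{\la H_\alpha,H_\alpha\ra},\qquad
\frac{2\la H_\alpha,H_\beta\ra}{\la H_\alpha,H_\alpha\ra}=\beta(\alpha^\vee)\ \text{ in }k.
\end{equation}
So different irreducible components of $\Sigma$ are orthogonal. On the root lattice of
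one component, let $(\,,\,)$ be the integral Weyl-invariant form for which short
roots have square length $2$. Applying (\ref{eq-coroot}) to adjacent simple roots,
we see that on this lattice $\la H_\mu,H_\nu\ra=c\,(\mu,\nu)$ for some constant
$c\in k^\times$. When $p\in\{5,7\}$ we write $p=2m+1$.

\begin{lem}\label{lem-sum}
Let $\alpha\neq\beta$ be positive roots, and suppose that $H_\mu$ is isotropic for
$\mu=\alpha+\beta$. Then one of the following holds:

1) $\alpha$ and $\beta$ lie in different components of $\Sigma$;

2) $p\in\{5,7\}$, the two roots have square lengths $2$ and $2m$, and
$(\alpha,\beta)=m$, so that $(\mu,\mu)=2p$.

\noindent
In both cases $\mu$ is not a root, and $\{\alpha,\beta\}$ is the only pair of positive
roots with sum $\mu$.
\end{lem}

\Pf By (\ref{eq-coroot}), $\mu$ is neither a root nor twice a root. Uniqueness is
clear in case 1). Suppose that $\alpha$ and $\beta$ lie in the same component, so that
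$(\mu,\mu)=0$ in $k$. If both have square length $q\in\{2,4,6\}$, then
$(\mu,\mu)\in\{q,2q,3q\}$. If the square lengths are $2$ and $4$, then
$(\mu,\mu)\in\{2,6,10\}$, and if they are $2$ and $6$, then $(\mu,\mu)\in\{2,8,14\}$.
Only $10$ and $14$ can vanish in $k$, and this gives 2).

Any other pair with sum $\mu$ is again as in 2). If $\beta\neq\beta'$ were the short
roots of two such pairs, then $(\mu,\beta+\beta')=2m+4$ and
$(\beta+\beta',\beta+\beta')\leq6$. The Cauchy--Schwarz inequality would give
$(2m+4)^2\leq12p$, which is false for $m=2,3$.
\eop

\subsection{Blocks}

For distinct $\gamma,\delta\in\Gamma$, put $\lambda(\gamma,\delta)=\gamma+s_\gamma\delta$.
In characteristic zero these are the degrees of the Serre relations of $\fn$, or
equivalently the weights of $H_2(\fn)$ in Kostant's theorem \cite{Ko}.

\begin{dfn}
A {\it block} is a subset $K=\{\gamma,\delta\}$ of $\Gamma$ with $\gamma\neq\delta$ such
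that $H_{\lambda(\gamma,\delta)}$ is isotropic. We put
$\Lambda_K=\{\lambda(\gamma,\delta),\lambda(\delta,\gamma)\}$ and
$\ell_K=kH_{\lambda(\gamma,\delta)}$. The disjoint union of all the $\Lambda_K$ is
denoted by $\Lambda$.
\end{dfn}

By Lemma \ref{lem-sum} there are two kinds of blocks, and for neither kind does
the order of $\gamma$ and $\delta$ matter.

An {\it ordinary} block consists of simple roots $\gamma,\delta$ in different
components, with $\la H_\gamma,H_\gamma\ra=-\la H_\delta,H_\delta\ra$. Here
$\Lambda_K=\{\gamma+\delta\}$, and $\ell_K\neq0$ because it is not orthogonal to $H_\gamma$.

An {\it exceptional} block is a subdiagram $K=\{a,b\}$ of type $B_2$ if $p=5$, or of
type $G_2$ if $p=7$. With $a$ the long root, $\Lambda_K=\{2a+b,\ a+(m+1)b\}$, and
$H_{2a+b}=2H_{a+(m+1)b}$. Moreover,
\begin{equation}\label{eq-nonorth}
\la H_{2a+b},H_\gamma\ra\neq0\quad\text{if $\gamma\in\Gamma$ lies in $K$ or is adjacent to $K$.}
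\end{equation}
Indeed, $(2a+b)(\gamma^\vee)$ equals $3$ for $\gamma=a$ and $2-2m$ for $\gamma=b$. If
$\gamma\notin K$, it is adjacent to just one of $a,b$, and $(2a+b)(\gamma^\vee)$ is one
of $-1,-2,-3$ or twice one of them.

\begin{nota}
For a set $J$ of blocks, put $V_J=\sum_{K\in J}\ell_K$ and
$\Lambda_J=\bigcup_{K\in J}\Lambda_K$, and let $U_J=k^{\Lambda_J}$ be the corresponding
coordinate subspace of $k^\Lambda$. We call $J$ {\it admissible} if $V_J$ is
isotropic. For $V\in\Ls(\fh)$, let $J(V)$ be the set of all blocks $K$ with
$\ell_K\subset V$. Every subset of $J(V)$ is admissible.
\end{nota}

The next lemma shows that admissible sets of ordinary blocks are the generalized
Belavin--Drinfeld data that occur in \cite{De} and \cite{EL2}.

\begin{lem}\label{lem-adm}
Let $J$ be admissible, with exceptional blocks $K_1,\dots,K_t$, and let $S$ be the
union of all the blocks in $J$. Then there is a decomposition
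\[
S=S_1\sqcup S_2\sqcup K_1\sqcup\dots\sqcup K_t
\]
into mutually orthogonal subsets, and an isomorphism of Dynkin diagrams
$\sigma:S_1\to S_2$, such that the ordinary blocks in $J$ are the sets
$\{\gamma,\sigma\gamma\}$ with $\gamma\in S_1$, and
$\la H_{\sigma\gamma},H_{\sigma\delta}\ra=-\la H_\gamma,H_\delta\ra$ for
$\gamma,\delta\in S_1$. In particular, $\Lambda_J$ is a linearly independent set of
characters of $H$.
\end{lem}

\Pf Suppose that $\{\gamma,\delta\}$ and $\{\gamma,\delta'\}$ are distinct ordinary blocks
in $J$. Their lines are orthogonal, so
\[
\la H_\delta,H_{\delta'}\ra=-\la H_\gamma,H_\gamma\ra
=\la H_\delta,H_\delta\ra=\la H_{\delta'},H_{\delta'}\ra.
\]
Thus both Cartan integers of the pair $\delta,\delta'$ equal $2$ in $k$. This is
impossible, because one of them is $0$ or $-1$. Hence the ordinary blocks in $J$ are
the orbits of an involution $\sigma$ of their union $S'$.

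Let $\gamma,\delta\in S'$. If $\gamma$ and $\delta$ lie in the same component of $\Gamma$,
or if $\sigma\gamma$ and $\sigma\delta$ do, then
$\la H_\gamma,H_{\sigma\delta}\ra=\la H_{\sigma\gamma},H_\delta\ra=0$. Orthogonality of
the two lines then gives
$\la H_{\sigma\gamma},H_{\sigma\delta}\ra=-\la H_\gamma,H_\delta\ra$. In the remaining
case both sides of this equation vanish. Since $0,-1,-2,-3$ are distinct in $k$, it
follows from (\ref{eq-coroot}) that $\sigma$ is an automorphism of the diagram $S'$.
It preserves no connected component of $S'$. We form $S_1$ by choosing one component
from each $\sigma$-orbit, and put $S_2=\sigma(S_1)$.

If $\gamma\in S'$ were in $K_i$ or adjacent to $K_i$, then by (\ref{eq-nonorth}) the
line $\ell_{K_i}$ would not be orthogonal to $H_\gamma+H_{\sigma\gamma}$. Finally,
the $K_i$ lie in different components of $\Gamma$, because a connected Dynkin
diagram has at most one multiple edge.
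\eop

\section{The local structure of $\lag$}\label{sec-local}

In Sections \ref{sec-open} and \ref{sec-eq} we use only (\ref{eq-coroot}), so they
are valid for $p=3$ as well. For a $k$-algebra $R$ and a vector space $U$, we write
$U_R=U\otimes R$.

\subsection{The open subscheme $\lag^\circ$}\label{sec-open}

Let $\lag^\circ\subset\lag$ be the open subscheme on which the projection
$\fl\to\fd/\fb^-$ is surjective. It is stable under $B^-$.

For $\fl\in\lag^\circ(R)$, the intersection $\fl\cap\fb^-_R$ is a direct summand of
rank $r$. Over every residue field of $R$ we have
$\fl\cap\fn^-=(\fl+\fb^-)^\perp=0$. So $\fl\cap\fb^-_R$ projects isomorphically onto a
Lagrangian direct summand $V(\fl)$ of $\fh_R=\fb^-_R/\fn^-_R$, and
$\fl\cap\fn^-_R=0$. In particular, $\fl\cap\fb^-_R$ is abelian. The map
$\fl\mapsto V(\fl)$ is a $B^-$-invariant morphism $\lag^\circ\to\Ls(\fh)$.

Let $X\subset\lag^\circ$ be the closed subscheme defined by
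$\fl\cap\fb^-_R\subset\fh_R$, or equivalently by $V(\fl)\subset\fl$. It is stable
under $H$.

\begin{prop}\label{prop-slice}
1) Every non-empty closed $D$-stable subset of $\lag$ meets $\lag^\circ$. In particular,
the $D$-translates of $\lag^\circ$ cover $\lag$.

2) The action map $N^-\times X\to\lag^\circ$ is an isomorphism of schemes.
\end{prop}

\Pf 1) By Borel's fixed point theorem, the subset contains a point $\fl$ fixed by $B$.
Being $H$-stable and Lagrangian, $\fl$ is the sum of some $V\in\Ls(\fh)$ and one of
$\fd_\alpha,\fd_{-\alpha}$ for each $\alpha\in\Sigma^+$. If $E_{-\alpha}\in\fl$ with
$\alpha>0$, then $\fl$ also contains
$(\ad E_\alpha)^2E_{-\alpha}=-\la H_\alpha,H_\alpha\ra E_\alpha$, which contradicts
isotropy. So $\fl=V+\fn\in\lag^\circ$.

2) We show that the map is bijective on $R$-points for every finite-dimensional
local $k$-algebra $R$. It is then \'etale and bijective, hence an isomorphism.

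Let $\fl\in\lag^\circ(R)$, put $V=V(\fl)$, and let $V_0\subset\fh$ be the reduction of
$V$. By (\ref{eq-coroot}), no $H_\alpha$ lies in $V_0=V_0^\perp$, so no root vanishes on
$V_0$. As $k$ is infinite, we can choose $v\in V$ such that every $\alpha(v)$ is a
unit of $R$. Let $\tilde v\in v+\fn^-_R$ be its lift to $\fl\cap\fb^-_R$.

Write $u\in N^-(R)$ as a product of root elements with parameters $t_\alpha$,
$\alpha\in\Sigma^+$. The coefficient of $E_{-\alpha}$ in $\Ad_uv$ is a unit times
$t_\alpha$, plus a polynomial in the parameters of roots of smaller height. So there
is exactly one $u$ with $\Ad_uv=\tilde v$. The abelian subalgebra
$\Ad_u^{-1}\fl\cap\fb^-_R$ contains $v$, so it lies in the centralizer $\fh_R$ of $v$.
Thus $\Ad_u^{-1}\fl\in X(R)$.

Conversely, suppose that $\fl=\Ad_{u'}\fl'$ with $u'\in N^-(R)$ and $\fl'\in X(R)$. Then
$v\in V(\fl')\subset\fl'$, and $\Ad_{u'}v$ is a lift of $v$ to $\fl\cap\fb^-_R$. Hence
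$\Ad_{u'}v=\tilde v$ and $u'=u$.
\eop

It follows that a closed $D$-stable subscheme of $\lag$ is reduced, smooth or
irreducible whenever its intersection with $\lag^\circ$ is so.

\subsection{The equations of $X$}\label{sec-eq}

Let $\fl\in X(R)$ and $V=V(\fl)$. Then
$V\subset\fl\subset V^\perp=V+\fn_R+\fn^-_R$. So $\fl$ is the direct sum of $V$ and the
span of uniquely determined vectors
\[
y_\alpha=E_\alpha+\sum_{\beta\in\Sigma^+}\omega_{\alpha,\beta}E_{-\beta},
\qquad\alpha\in\Sigma^+.
\]
Isotropy of $\fl$ means that the matrix $\omega$ is skew-symmetric. Conversely, any
$V\in\Ls(\fh)(R)$ and any skew-symmetric $\omega$ give a Lagrangian summand of $\fd_R$
in this way.

\begin{lem}\label{lem-eq}
$X$ is the scheme of pairs $(V,\omega)$ which satisfy, for all
$\alpha,\beta,\eta\in\Sigma^+$,
\begin{gather}
\omega_{\alpha,\beta}\,H_{\alpha+\beta}\in V,\label{eq-A}\\
\sum_{\rm cyc}\Big(N_{\alpha,\beta}\,\omega_{\eta,\alpha+\beta}
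+\sum_{\alpha'+\beta'=\eta}N_{-\alpha',-\beta'}\,
\omega_{\alpha,\alpha'}\,\omega_{\beta,\beta'}\Big)=0.\label{eq-B}
\end{gather}
Here the outer sum is over the cyclic permutations of $(\alpha,\beta,\eta)$, and
$\alpha',\beta'\in\Sigma^+$. An element $h\in H$ fixes $V$ and multiplies
$\omega_{\alpha,\beta}$ by $(\alpha+\beta)(h)^{-1}$.
\end{lem}

\Pf The form $\la[x,y],z\ra$ vanishes when two of its arguments lie in $V$. For $v\in V$,
\[
\la[v,y_\alpha],y_\beta\ra=-\omega_{\alpha,\beta}\,\la H_{\alpha+\beta},v\ra,
\]
and since $V=V^\perp$ this gives (\ref{eq-A}). The left side of (\ref{eq-B}) is
$\la[y_\alpha,y_\beta],y_\eta\ra$. The last statement is clear.
\eop

We give $\omega_{\alpha,\beta}$ the degree $\alpha+\beta$. Then (\ref{eq-B}) is
homogeneous of degree $\alpha+\beta+\eta$.

\subsection{The Lagrangian subalgebras $\fl(V,J)$}\label{sec-construct}

For $\lambda=\lambda(\gamma,\delta)\in\Lambda$, let $x_\lambda$ be the function
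$\omega_{\gamma,s_\gamma\delta}$ on $X$. For an ordinary block we fix one of the two
orders of $\gamma,\delta$, which only affects the sign.

Fix $V\in\Ls(\fh)$ and $J\subset J(V)$, and use the notation of Lemma \ref{lem-adm}. We
construct a point of $X$ over $V$ in two steps.

First we treat the ordinary blocks. Let $\iota_1:\tilde G\to G_{S_1}$ be the simply
connected cover. By the isomorphism theorem, there is a central isogeny
$\iota_2:\tilde G\to G_{S_2}$ that sends the root subgroup and the coroot of each
$\alpha\in[S_1]$ to those of $-\sigma\alpha$. The groups $G_{S_1}$ and $G_{S_2}$ commute,
so $\iota(g)=\iota_1(g)\iota_2(g)$ defines a homomorphism $\tilde G\to D$. Let $e_\alpha$,
$\alpha\in[S_1]$, be the root vectors in a Chevalley basis of ${\rm Lie}\,\tilde G$, and put
\[
f_\alpha=d\iota(e_\alpha)\in\fd_\alpha+\fd_{-\sigma\alpha},\qquad
\fa_0=V+\sum_{\alpha\in[S_1]}kf_\alpha.
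\]
Both components of $f_\alpha$ are non-zero.

\begin{lem}\label{lem-ord}
$\fa_0$ is an isotropic subalgebra of $\fm_S$, and it is normalized by $\iota(\tilde G)$.
\end{lem}

\Pf We have $H_\alpha+H_{\sigma\alpha}\in V$ for all $\alpha\in[S_1]$, so $\alpha$ and
$-\sigma\alpha$ agree on $V$. Hence $[v,f_\alpha]=\alpha(v)f_\alpha$ for $v\in V$, and the root
element of $\tilde G$ with parameter $t$ sends $v$ to $v-t\alpha(v)f_\alpha$.

The Lie algebra of $\tilde G$ is spanned by the $e_\alpha$ and the coroot vectors. By
(\ref{eq-coroot}) and Lemma \ref{lem-adm}, the images of the coroot vectors are
\[
h_\alpha+h_{-\sigma\alpha}=\frac{2(H_\alpha+H_{\sigma\alpha})}{\la H_\alpha,H_\alpha\ra}\in V.
\]
So $\fa_0=V+d\iota({\rm Lie}\,\tilde G)$ is a subalgebra normalized by $\iota(\tilde G)$.

If $e\in\fd_\alpha$ and $e'\in\fd_{-\alpha}$ satisfy $[e,e']=h_\alpha$, then
$\la e,e'\ra=2/\la H_\alpha,H_\alpha\ra$. Therefore
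\[
\la f_\alpha,f_{-\alpha}\ra=\frac{2}{\la H_\alpha,H_\alpha\ra}
+\frac{2}{\la H_{\sigma\alpha},H_{\sigma\alpha}\ra}=0.
\]
All the other pairings vanish because $V$ is isotropic and by weight considerations.
\eop

Next let $K=\{a,b\}\in J$ be exceptional, and put $\fh_K=kH_a+kH_b$. The Cartan matrix of
$K$ has determinant $2$ or $1$. So the form is non-degenerate on $\fh_K$ and on
$\fg_K:={\rm Lie}\,G_K=\fh_K+\sum_{\alpha\in[K]}\fd_\alpha$. Since $\ell_K\subset V\subset\ell_K^\perp$,
\begin{equation}\label{eq-splitV}
V=\ell_K\oplus(V\cap\fh_K^\perp),
\end{equation}
and $G_K$ fixes the second summand pointwise.

By (\ref{eq-nonorth}) there is a vector $y_0\in\ell_K$ with $b(y_0)=1$. Since
$(2a+b)(y_0)=0$, we have $a(y_0)=m$. For each $j\in\mathbb F_p^\times$ there is then
exactly one $\beta_j\in[K]^+$ with $\beta_j(y_0)=j$:
\begin{align*}
p=5:&\quad(\beta_1,\dots,\beta_4)=(b,\ a,\ a+b,\ a+2b),\\
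p=7:&\quad(\beta_1,\dots,\beta_6)=(b,\ 2a+3b,\ a,\ a+b,\ a+2b,\ a+3b).
\end{align*}
Note that $\Lambda_K=\{\beta_1+\beta_{-1},\ \beta_m+\beta_{-m}\}$. The eigenspaces of $\ad\,y_0$
on $\fg_K$ are $\fg_0=\fh_K$ and $\fg_j=\fd_{\beta_j}+\fd_{-\beta_{-j}}$. For scalars $t_j$
with $t_{-j}=-t_j$, put
\[
y_j=E_{\beta_j}+t_jE_{-\beta_{-j}}\quad(j\neq0),\qquad
\fa_K=\sum_{j\in\mathbb F_p}ky_j.
\]
This is a Lagrangian subspace of $\fg_K$. We take $t_1=t_m=1$, which determines all the
$t_j$ if $p=5$. If $p=7$, then $[y_1,y_4]\in\fg_5$ has non-zero $E_{\beta_5}$-coefficient
$N_{b,a+b}$, and we choose $t_5$ so that $y_5$ is proportional to $[y_1,y_4]$.

\begin{lem}\label{lem-exc}
$\fa_K$ is a Lagrangian subalgebra of $\fg_K$.
\end{lem}

\Pf We must show that $\la[y_i,y_j],y_l\ra=0$ for distinct $i,j,l\in\mathbb F_p$ with
$i+j+l=0$. If $i=0$, this expression is $j\la y_j,y_{-j}\ra=0$. For $p=5$ there are no
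other triples. For $p=7$ there are two, $\{1,2,4\}$ and $\{3,5,6\}$. The first is
settled by $\la y_5,y_2\ra=0$. For the second we need
$\la[y_3,y_6],[y_1,y_4]\ra=0$. The Jacobi identity gives
\[
\la[y_3,y_6],[y_1,y_4]\ra+\la[y_6,y_1],[y_3,y_4]\ra+\la[y_1,y_3],[y_6,y_4]\ra=0.
\]
An element of $\fg_j$ that is orthogonal to $y_{-j}$ lies in $\fa_K$. This applies to
$[y_6,y_1]$ and $[y_3,y_4]$, which are orthogonal to $y_0$. It also applies to
$[y_1,y_3]\in\fg_4$, which is orthogonal to $y_3$, and to $[y_6,y_4]\in\fg_3$, which is
orthogonal to $y_4$. So the last two terms vanish, and hence so does the first.
\eop

We now define
\[
\fl(V,J)=\fa_0+\fa_{K_1}+\dots+\fa_{K_t}+\fn_S\subset\fp_S.
\]

\begin{prop}\label{prop-exist}
$\fl(V,J)$ is a point of $X$ over $V$, and $x_\lambda$ is non-zero at this point if and
only if $\lambda\in\Lambda_J$.
\end{prop}

\Pf The subsets $S_1\cup S_2,K_1,\dots,K_t$ are mutually orthogonal. So Lemmas
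\ref{lem-ord} and \ref{lem-exc}, together with (\ref{eq-splitV}), show that
$\fa_0+\sum_i\fa_{K_i}$ is an isotropic subalgebra of $\fm_S$. Hence $\fl(V,J)$ is an
isotropic subalgebra of $\fd$. It is spanned by $V$ and by $|\Sigma^+|$ vectors of
$\fn+\fn^-$ which project to a basis of $\fn$, so it is a point of $X$.

Its matrix $\omega$ is supported on the pairs $\{\alpha,\sigma\alpha\}$ with
$\alpha\in[S_1]^+$, where it is non-zero, and on the pairs $\{\beta_j,\beta_{-j}\}$, where it
equals $\pm t_j$. The sum of such a pair belongs to $\Lambda$ only if it belongs to
$\Lambda_J$. As $t_1=t_m=1$, the second statement follows.
\eop

\subsection{The structure theorem}

Let $Y\subset\Ls(\fh)\times k^\Lambda$ be the closed subscheme defined by the conditions
$x_\lambda H_\lambda\in V$ for $\lambda\in\Lambda$. Its scheme-theoretic fiber over a point
$V$ is $U_{J(V)}$.

\begin{lem}\label{lem-reduced}
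$Y$ is reduced.
\end{lem}

\Pf Let ${\rm Spec}\,A$ be an affine open subset of $\Ls(\fh)$, and let $I_\lambda\subset A$
be the ideal of the condition $H_\lambda\in V$. For $\nu\in\mathbb Z_{\geq0}^\Lambda$ put
$I(\nu)=\sum_{\nu_\lambda>0}I_\lambda$. By Section \ref{sec-space}, $A/I(\nu)$ is smooth or
zero, so $I(\nu)$ is a radical ideal. The coordinate ring of $Y$ over ${\rm Spec}\,A$ is
\[
\bigoplus_\nu\,(A/I(\nu))\,x^\nu.
\]
Its nilradical is $\mathbb Z^\Lambda$-graded. If $(fx^\nu)^j=0$ with $j\geq1$, then
$f^j\in I(j\nu)=I(\nu)$, and so $fx^\nu=0$.
\eop

\begin{lem}\label{lem-generate}
On the scheme $X$, each $\omega_{\alpha,\beta}$ is equal to a polynomial in the $x_\lambda$
with coefficients in $k$, homogeneous of degree $\alpha+\beta$.
\end{lem}

\Pf We may assume that $\alpha\neq\beta$, and we use induction on the height of
$\mu=\alpha+\beta$. If $H_\mu$ is not isotropic, then it lies in no $V\in\Ls(\fh)$. So the
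linear form $\la H_\mu,\cdot\ra$ on the tautological bundle is surjective, and
(\ref{eq-A}) gives $\omega_{\alpha,\beta}=0$. Assume from now on that $H_\mu$ is isotropic,
so that Lemma \ref{lem-sum} applies.

Suppose first that $\beta=\eta_1+\eta_2$ for positive roots $\eta_1,\eta_2$, both different
from $\alpha$. If $\alpha+\eta_1$ were a root, then $\{\alpha+\eta_1,\eta_2\}$ would be a
second pair with sum $\mu$. So it is not a root, and neither is $\alpha+\eta_2$. The only
linear term in (\ref{eq-B}) for the triple $(\eta_1,\eta_2,\alpha)$ is therefore
$N_{\eta_1,\eta_2}\omega_{\alpha,\beta}$. The quadratic terms involve degrees of smaller
height, and we conclude by induction. The same argument applies with $\alpha$ and
$\beta$ exchanged.

We may thus assume that every decomposition of one of $\alpha,\beta$ as a sum of two
positive roots involves the other. If ${\rm ht}\,\alpha\leq{\rm ht}\,\beta$, as we may
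suppose, then $\alpha$ is simple. Let $j\geq0$ be maximal such that
$\beta,\beta-\alpha,\dots,\beta-j\alpha$ are roots. They are positive roots different from
$\alpha$. We claim that $\delta=\beta-j\alpha$ is simple.

If not, write $\delta=\delta_1+\delta_2$ with $\delta_1,\delta_2\in\Sigma^+$. Both differ
from $\alpha$ by the maximality of $j$. The vector
$(\ad E_\alpha)^j[E_{\delta_1},E_{\delta_2}]$ is a non-zero multiple of $E_\beta$. By the
Leibniz rule, there is an $i$ with $0\leq i\leq j$ for which $\delta_1+i\alpha$ and
$\delta_2+(j-i)\alpha$ are both roots. This is a decomposition of $\beta$ that does not
involve $\alpha$, a contradiction.

Since $\beta+\alpha$ is not a root, $\beta$ is the top of the $\alpha$-string starting at
$\delta$. Hence $\beta=s_\alpha\delta$, so that $\mu=\lambda(\alpha,\delta)\in\Lambda$ and
$\omega_{\alpha,\beta}=\pm x_\mu$.
\eop

\begin{thm}\label{thm-structure}
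The map $\fl\mapsto(V(\fl),(x_\lambda(\fl))_{\lambda\in\Lambda})$ is an isomorphism of schemes
$X\to Y$. Consequently $\lag^\circ\cong N^-\times Y$, and $\lag$ is reduced.
\end{thm}

\Pf By Lemmas \ref{lem-eq} and \ref{lem-generate}, the map is a closed immersion into
$\Ls(\fh)\times k^\Lambda$, and by (\ref{eq-A}) it factors through $Y$. Since $Y$ is reduced,
it remains to show that the image contains $\{V\}\times U_{J(V)}$ for every $V$.

The image is closed and $H$-stable, where $H$ acts on $x_\lambda$ through $\lambda^{-1}$. By
Proposition \ref{prop-exist}, it contains a point of $\{V\}\times U_{J(V)}$ at which all
the $x_\lambda$ with $\lambda\in\Lambda_{J(V)}$ are non-zero. These characters are linearly
independent by Lemma \ref{lem-adm}, so the $H$-orbit of that point is dense in
$\{V\}\times U_{J(V)}$. The last sentence of the theorem now follows from Proposition
\ref{prop-slice}.
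\eop

From now on we identify $X$ with $Y$, and $\lag^\circ$ with $N^-\times Y$.

\section{Orbits and irreducible components}\label{sec-geometry}

\subsection{$D$-orbits and their closures}

For $V\in\Ls(\fh)$ and $J\subset J(V)$, let $\cO(V,J)$ be the $D$-orbit of $\fl(V,J)$, and
let $Z(V,J)$ be its closure.

\begin{thm}\label{thm-orbits}
1) $Z(V,J)\cap\lag^\circ=N^-\times\{V\}\times U_J$. The variety $Z(V,J)$ is smooth and
spherical, of dimension $|\Sigma^+|+|\Lambda_J|$.

2) Every $D$-orbit in $\lag$ equals $\cO(V,J)$ for exactly one pair $(V,J)$.

3) $Z(V,J)$ is the union of the orbits $\cO(V,J')$ with $J'\subset J$.
\end{thm}

\Pf 1) Put $\fl=\fl(V,J)$. Its $B^-$-orbit is $N^-\times\{V\}\times(k^\times)^{\Lambda_J}$, which
has dimension $|\Sigma^+|+|\Lambda_J|$. It is enough to prove that $\dim\cO(V,J)$ is at most
this number. For then the $B^-$-orbit is dense in $Z(V,J)$, and smoothness follows from
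Proposition \ref{prop-slice}.

We use the notation of Section \ref{sec-construct}. Since $\fn_S\subset\fl\subset\fp_S$, the
point $\fl$ is fixed by $N_S$ and by the connected center of $M_S$. By Lemma
\ref{lem-ord} it is fixed by $\iota(\tilde G)$. By (\ref{eq-splitV}) it is fixed by the
stabilizer of $\fa_{K_i}$ in $G_{K_i}$. As $G_{S_1}G_{S_2}=G_{S_1}\iota(\tilde G)$, we obtain
\[
\dim\cO(V,J)\leq\dim D/P_S+\dim G_{S_1}+\sum_{i=1}^t\dim(G_{K_i}\cdot\fa_{K_i}).
\]
Here $\dim D/P_S=|\Sigma^+|-|[S]^+|$ and $\dim G_{S_1}=|[S_1]^+|+|[S_2]^+|+|S_1|$.

For an exceptional block $K$, apply Theorem \ref{thm-structure} to the group $G_K$. Since
$\Ls(\fh_K)$ is finite and $|\Lambda_K|=2$, it gives $\dim\lag(\fg_K)\leq|[K]^+|+2$. Therefore
\[
\dim\cO(V,J)\leq|\Sigma^+|+|S_1|+2t=|\Sigma^+|+|\Lambda_J|.
\]

2) By 1), distinct pairs give distinct closures. Let $\cO$ be any orbit, with closure $Z$.
By Proposition \ref{prop-slice}, $\cO$ contains a point $(V,x)$ of $X$. Let $J\subset J(V)$ be
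the set of blocks $K$ such that $x_\lambda\neq0$ for some $\lambda\in\Lambda_K$. By 1),
$Z\subset Z(V,J)$. So $Z\cap\lag^\circ=N^-\times\{V\}\times Z'$ for an irreducible closed
$H$-stable subset $Z'$ of $U_J$. Since $\Lambda_J$ is linearly independent, $Z'$ is a
coordinate subspace $k^{\Lambda'}$, and $\Lambda'$ meets $\Lambda_K$ for every $K\in J$.

We claim that $\Lambda'=\Lambda_J$. This will give $Z=Z(V,J)$ and hence $\cO=\cO(V,J)$. Only an
exceptional block $K=\{\gamma,\delta\}$ needs attention. Suppose that
$\lambda=\lambda(\gamma,\delta)\in\Lambda'$, and let $\fl\in Z$ be the point of $X$ over $V$ with
$x_\lambda=1$ and all other coordinates zero. By Lemma \ref{lem-generate},
$\omega_{\alpha,\beta}$ vanishes at $\fl$ unless $\alpha+\beta$ is a multiple of $\lambda$. By
Lemma \ref{lem-sum} this forces $\{\alpha,\beta\}=\{\gamma,s_\gamma\delta\}$. So
\[
\fl=V+k(E_\gamma+E_{-s_\gamma\delta})+k(E_{s_\gamma\delta}-E_{-\gamma})
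+\sum_{\alpha\in\Sigma^+\setminus\{\gamma,s_\gamma\delta\}}\fd_\alpha.
\]
The element $w=s_\delta s_\gamma$ sends $\gamma$ to $-s_\delta\gamma$ and $s_\gamma\delta$ to $-\delta$.
It maps the remaining positive roots onto $\Sigma^+\setminus\{\delta,s_\delta\gamma\}$. Hence, for a
representative $\dot w\in D$, there are $c,c'\in k^\times$ such that
\[
\Ad_{\dot w}\fl=wV+k(E_\delta+cE_{-s_\delta\gamma})+k(E_{s_\delta\gamma}+c'E_{-\delta})
+\sum_{\alpha\in\Sigma^+\setminus\{\delta,s_\delta\gamma\}}\fd_\alpha.
\]
This is a point of $Z\cap X$ at which $x_{\lambda(\delta,\gamma)}\neq0$. Thus
$\lambda(\delta,\gamma)\in\Lambda'$, which proves the claim.

3) This follows from 1) and 2).
\eop

\begin{cor}\label{cor-pi}
The map $\fl\mapsto V(\fl)$ extends to a $D$-invariant morphism $\pi:\lag\to\Ls(\fh)$. Its
scheme-theoretic fiber over $V$ is the smooth variety $Z(V,J(V))$. In particular, $\lag$
has exactly two connected components.
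\end{cor}

\Pf By Theorem \ref{thm-orbits}, $V(\fl)$ is constant on the intersection of any $D$-orbit
with $\lag^\circ$. So the morphisms $\fl\mapsto V(\Ad_g^{-1}\fl)$, defined on the open sets
$\Ad_g\lag^\circ$, agree at all $k$-points of the overlaps. They glue because $\lag$ is
reduced. The fiber over $V$ is $D$-stable and meets $\lag^\circ$ in the reduced scheme
$N^-\times\{V\}\times U_{J(V)}$, so it equals $Z(V,J(V))$. Finally, $\pi$ is proper and
surjective with connected fibers.
\eop

\subsection{Irreducible components and their intersections}

\begin{nota}
Label the two connected components of $\Ls(\fh)$ by $\eps\in\{0,1\}$. For a set $J$ of
blocks, let $F^\eps(J)$ be the closed subscheme of the component $\eps$ defined by
$V_J\subset V$. It is empty unless $J$ is admissible. For admissible $J$ put
$z_J=r-\dim V_J$. By Section \ref{sec-space}, if $z_J>0$ then both $F^\eps(J)$ are smooth
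and irreducible of dimension $z_J(z_J-1)/2$. If $z_J=0$, one of them is a point and
the other is empty. When $F^\eps(J)\neq\emptyset$, we put
\[
\lag^\eps(J)=\bigcup_{V\in F^\eps(J)}Z(V,J),\qquad
W^\eps(J)=\bigcap_{V\in F^\eps(J)}V.
\]
\end{nota}

If $z_J=1$, then $W^\eps(J)$ is the unique point of $F^\eps(J)$. In all other cases
$W^\eps(J)=V_J$. This is clear for $z_J=0$. For $z_J\geq2$ it holds because
$W^\eps(J)/V_J$ is a proper subspace of $V_J^\perp/V_J$ that is stable under the special
orthogonal group.

\begin{thm}\label{thm-components}
1) Each $\lag^\eps(J)$ is a smooth irreducible closed subvariety of $\lag$, of dimension
$|\Sigma^+|+|\Lambda_J|+z_J(z_J-1)/2$.

2) The irreducible components of $\lag$ are the $\lag^\eps(J)$ for which $J$ contains every
block $K$ with $\ell_K\subset W^\eps(J)$. They are pairwise distinct.

3) The scheme-theoretic intersection of $\lag^\eps(J_1),\dots,\lag^\eps(J_s)$ meets
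$\lag^\circ$ in
\[
N^-\times F^\eps(J_1\cup\dots\cup J_s)\times U_{J_1\cap\dots\cap J_s}.
\]
Consequently, every scheme-theoretic intersection of irreducible components of $\lag$ is
empty or is smooth and irreducible.
\end{thm}

\Pf The set $\lag^\eps(J)$ is $D$-stable, and by Theorem \ref{thm-orbits},
\begin{equation}\label{eq-chart}
\lag^\eps(J)\cap\lag^\circ=N^-\times F^\eps(J)\times U_J.
\end{equation}
It is therefore closed in every translate of $\lag^\circ$, and so it is closed in $\lag$. Now
1) follows from Proposition \ref{prop-slice}.

Intersecting the subschemes (\ref{eq-chart}) inside $N^-\times\Ls(\fh)\times k^\Lambda$ gives the
formula in 3). Since $\lag^0(J)$ and $\lag^1(J')$ are always disjoint, the last sentence of 3)
will follow from 2) and Proposition \ref{prop-slice}.

The finitely many $\lag^\eps(J)$ cover $\lag$, so the irreducible components are the maximal
ones among them. By (\ref{eq-chart}), they are pairwise distinct, and
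$\lag^\eps(J)\subset\lag^\eps(J')$ if and only if $J\subset J'$ and $F^\eps(J)\subset F^\eps(J')$. The
last inclusion says that $\ell_K\subset W^\eps(J)$ for all $K\in J'$. This proves 2).
\eop

\subsection{Singularities}

In this subsection we assume that the vectors $H_\gamma$, $\gamma\in\Gamma$, are linearly
independent, as they always are if $p=0$. By Lemma \ref{lem-adm}, the lines $\ell_K$ of an
admissible set $J$ are then independent, so $z_J=r-|J|$. Moreover, $V_J$ contains no line
$\ell_K$ with $K\notin J$. Thus $\lag^\eps(J)$ fails to be an irreducible component only when
$z_J=1$ and $F^\eps(J)=\{V_{J'}\}$ for an admissible set $J'$ strictly containing $J$.

\begin{thm}\label{thm-local}
Let $V\in\Ls(\fh)$ and $J(V)=\{K_1,\dots,K_s\}$.

1) Every point of $\pi^{-1}(V)$ has a Zariski neighborhood in $\lag$ which is isomorphic to
an open subscheme of the product of $\mathbb A^{|\Sigma^+|}$ with
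\[
{\rm Spec}\ k[x_\lambda,\,y_{ij}]\big/
\big(x_\lambda\,y_{ij}:\ 1\leq i\leq s,\ \lambda\in\Lambda_{K_i},\ j\neq i\big).
\]
Here $\lambda$ runs over $\Lambda_{J(V)}$, and $(y_{ij})$ is a generic skew-symmetric
$r\times r$ matrix.

2) The orbit $\cO(V,J)$ lies in the singular locus of $\lag$ if and only if $J\neq J(V)$ and
$|J|\leq r-2$.
\end{thm}

\Pf 1) After a translation, we may assume that the point lies in $\lag^\circ$. Choose a
basis $v_1,\dots,v_r$ of $V$ with $v_i\in\ell_{K_i}$ for $i\leq s$, and let $v_1^*,\dots,v_r^*$
be the dual basis of a Lagrangian complement in $\fh$. The spans $V_y$ of the vectors
$v_i+\sum_jy_{ij}v_j^*$ form an open neighborhood of $V$ in $\Ls(\fh)$. Remove from it those
$V_y$ that contain a line $\ell_K$ with $K\notin J(V)$. Over the remaining open set, the
equations of $Y$ for $\lambda\notin\Lambda_{J(V)}$ say that $x_\lambda=0$. For
$\lambda\in\Lambda_{K_i}$, the condition $x_\lambda v_i\in V_y=V_y^\perp$ says that
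$x_\lambda y_{ij}=0$ for all $j$.

2) Since $\lag$ is reduced and its components are smooth, a point is singular if and only
if it lies on at least two components. Let $\eps$ be the label of the component of
$\Ls(\fh)$ containing $V$. Then $\cO(V,J)\subset\lag^\eps(J')$ exactly when
$J\subset J'\subset J(V)$.

If $J=J(V)$, there is just one such $J'$. If $J\neq J(V)$ and $|J|\geq r-1$, then $|J|=r-1$ and
there are two, but $\lag^\eps(J)\subset\lag^\eps(J(V))$. In both cases the orbit lies on only one
component. If $J\neq J(V)$ and $|J|\leq r-2$, then $\lag^\eps(J)$ is a component which does not
contain $\lag^\eps(J(V))$, so a second component contains the orbit.
\eop

\subsection{Examples}

\begin{exam}
Let $\fd=\fg\oplus\fg$ be as in Example \ref{ex-intro1}, with opposite Borel subalgebras
chosen in the two summands. A block joins a simple root of the first summand to one of
the same length in the second. The admissible sets are the graphs of the generalized
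Belavin--Drinfeld triples $(S,T,d)$ of \cite{EL2}, and $\dim\lag^\eps(J)=n+z_J(z_J-3)/2$.
Theorem \ref{thm-orbits} and parts 1) and 2) of Theorem \ref{thm-components} then recover
the list of orbits and components in \cite[\S2]{EL2} and their smoothness. If the Killing
form of $\fg$ is replaced by another invariant form, for instance the difference of the
Killing forms on $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, then a block can lie inside one copy
of $\fg$. Such blocks give orbits that are missing from that list.

For $\fg=\mathfrak{sl}_3$ there are four blocks and eight irreducible components. Two have
$J=\emptyset$ and dimension $7$, four have $|J|=1$ and dimension $7$, and two have $|J|=2$ and
dimension $8$. (The four with $|J|=1$ are given by the classification theorem of \cite{EL2},
but are omitted from the example that follows it in the arXiv version.) The singular locus
consists of six closed orbits. Up to a smooth factor, the local equations are $x_1y=x_2y=0$
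along two of them and $xy=0$ along the other four.
\end{exam}

\begin{exam}\label{ex-witt}
Let $D=Sp_4$ with $p=5$, or let $D$ be of type $G_2$ with $p=7$. Then $r=1$, and $K=\Gamma$ is
an exceptional block. One connected component of $\lag$ is a single closed orbit. The other
is $Z(\ell_K,\{K\})$, a smooth projective variety of dimension $p+1$ with two orbits, the
closed one having codimension $2$.

The open orbit consists of copies of the Witt algebra $\mathfrak w={\rm Der}\,k[t]/(t^p)$, which
is simple of dimension $p=n$. For $p=5$, it embeds in $\mathfrak{sp}_4$ by acting on $k[t]/(t^5)$
modulo constants, where it preserves the coefficient of $t^4$ in $f'g$. For $p=7$, its
embedding in $\fd$ is known, as is the conjugacy of all such subalgebras; see \cite{CE} and
\cite{HS}.

Put $e_i=t^{i+1}\partial_t$. For any invariant form on $\mathfrak w$, the vector $e_2$ is orthogonal to
$e_j$ for $j\neq p-2$ by $e_0$-invariance, and to $e_{p-2}$ because $[e_2,e_{p-2}]=0$. By
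simplicity the form is zero, so $\mathfrak w$ is Lagrangian in $\fd$. It is not solvable, so it does
not lie in a closed orbit.
\end{exam}

\section{Odd dimension and characteristic $3$}\label{sec-other}

\subsection{Odd dimension}

Suppose that $\dim\fd=2n+1$, with the other assumptions unchanged, and let $\lag(\fd)$ be
the scheme of isotropic subalgebras of dimension $n$. The orthogonal direct sum
$\tilde\fd=\fd\oplus k$ is the Lie algebra of $D\times\mathbb G_m$.

\begin{prop}
$\lag(\fd)$ is $D$-equivariantly isomorphic to each of the two connected components of
$\lag(\tilde\fd)$. In particular, it is connected and reduced, its orbit closures are smooth
and spherical, and all intersections of its irreducible components are smooth.
\end{prop}

\Pf It is standard that $\tilde\fl\mapsto\fl=\tilde\fl\cap\fd$ is an isomorphism from each connected
component of $\Ls(\tilde\fd)$ onto the scheme of $n$-dimensional isotropic subspaces of $\fd$.
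Consider an $R$-point. If $\tilde\fl$ is a subalgebra, then so is $\fl$. Conversely, suppose that
$\fl$ is a subalgebra. Then $\la[x,y],z\ra=0$ for $x,y\in\fl$ and $z\in\tilde\fl$. Since
$\tilde\fl/\fl$ has rank one, this alternating form vanishes on $\tilde\fl$.
\eop

\subsection{Characteristic $3$}

\begin{prop}
Let $p=3$ and $D=GL_3\times SL_2$, and give $\fd$ the difference of the two trace forms. Then
$\lag$ contains a $D$-orbit whose closure is singular.
\end{prop}

\Pf We use the upper triangular Borel subgroup. Let $\alpha,\beta$ be the simple roots of $GL_3$ and
$\gamma$ that of $SL_2$. Write $E_{ij}$ for the matrix units of $\mathfrak{gl}_3$, and $e,f$ for
the root vectors of $\mathfrak{sl}_2$. Put
\[
I=({\rm diag}(1,1,1),\,0),\qquad v=({\rm diag}(1,0,-1),\,{\rm diag}(1,-1)).
\]
Then $V=kI+kv$ is Lagrangian in $\fh$, and it is spanned by $H_{2\alpha+\beta}=2I$ and
$H_{\alpha+\gamma}=2I-v$. The eigenspaces of $\ad\,v$ are $\fh$ and
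\[
\fd_1={\rm span}(E_{12},E_{23},E_{31},f),\qquad
\fd_{-1}={\rm span}(E_{21},E_{32},E_{13},e).
\]
For $s\in k^4$, let $W_s\subset\fd_1$ be spanned by $E_{12}+s_1E_{31}+s_2f$ and
$E_{23}+s_3E_{31}+s_4f$, and put $\fl_s=V+W_s+(W_s^\perp\cap\fd_{-1})$. This Lagrangian subspace is
stable under $\ad\,V$, and its components in $\fd_{\pm1}$ have dimension $2$. So
$\la[x,y],z\ra$ vanishes on it, and $\fl_s\in X$. Every point of $X$ over $V$ is stable under
$\ad\,v$ and is therefore some $\fl_s$. The coordinates $s_1,\dots,s_4$ have degrees
$2\alpha+\beta$, $\alpha+\gamma$, $\alpha+2\beta$, $\beta+\gamma$.

If $(s_2,s_4)\neq(0,0)$, then $\fl_s\cap\mathfrak{gl}_3$ is spanned by $I$ and
\[
x=s_4E_{12}-s_2E_{23}+(s_1s_4-s_2s_3)E_{31},\qquad y=-s_1E_{21}-s_3E_{32}+E_{13}.
\]
One computes $[x,y]=(s_1s_4+s_2s_3)I$. Let $Q\subset k^4$ be the quadric cone $s_1s_4+s_2s_3=0$, and
choose $s\in Q$ with all coordinates non-zero. The degrees span a lattice of rank $3$, so the
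$H$-orbit of $s$ is dense in $Q$.

Let $\cO$ be the $D$-orbit of $\fl_s$, with closure $Z$. Proposition \ref{prop-slice} and Lemma
\ref{lem-eq} hold for $p=3$. So $Z\cap\lag^\circ=N^-\times Z'$ for an irreducible closed subvariety
$Z'$ of $X$. The functions $\omega_{\alpha,\alpha+\beta}$ and $\omega_{\alpha,\gamma}$ are non-zero at $\fl_s$,
hence on a dense open subset of $Z'$. By (\ref{eq-A}), all of $Z'$ lies over $V$. Thus
$Q\subset Z'\subset k^4$.

Every subalgebra in $\cO$ has abelian intersection with the ideal $\mathfrak{gl}_3$, whereas a
general point of $k^4$ does not. Since $\cO\cap X$ is dense in $Z'$, we conclude that $Z'=Q$. Hence
$Z$ is singular at $V+\fn$.
\eop

\begin{thebibliography}{99}

\bibitem{BLV} M. Brion, D. Luna and Th. Vust, {\it Espaces homog\`enes sph\'eriques},
Invent. Math. {\bf 84} (1986), 617--632.

\bibitem{CE} A. Castillo-Ramirez and A. Elduque, {\it Some special features of Cayley
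algebras, and $G_2$, in low characteristics}, arXiv:1503.05529.

\bibitem{DP} C. De Concini and C. Procesi, {\it Complete symmetric varieties}, Lecture Notes
in Math. {\bf 996}, Springer, 1983, 1--44.

\bibitem{De} P. Delorme, {\it Classification des triples de Manin pour les alg\`ebres de Lie
r\'eductives complexes}, J. Algebra {\bf 246} (2001), 97--174.

\bibitem{Dr} V. G. Drinfeld, {\it On Poisson homogeneous spaces of Poisson--Lie groups},
Theoret. and Math. Phys. {\bf 95} (1993).

\bibitem{EKM} R. Elman, N. Karpenko and A. Merkurjev, {\it The algebraic and geometric theory of
quadratic forms}, Amer. Math. Soc., 2008.

\bibitem{ELi} S. Evens and Y. Li, {\it Abelian ideals and the variety of Lagrangian
subalgebras}, arXiv:2010.04358.

\bibitem{EL1} S. Evens and J.-H. Lu, {\it On the variety of Lagrangian subalgebras, I},
Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 34} (2001), 631--668.

\bibitem{EL2} S. Evens and J.-H. Lu, {\it On the variety of Lagrangian subalgebras, II},
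Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 39} (2006), 347--379; arXiv:math/0409236.

\bibitem{HS} S. Herpel and D. I. Stewart, {\it Maximal subalgebras of Cartan type in the
exceptional Lie algebras}, arXiv:1409.3861.

\bibitem{Hi} P. Hivert, {\it Equations of some wonderful compactifications}, arXiv:1003.1704.

\bibitem{Ka} E. Karolinsky, {\it A classification of Poisson homogeneous spaces of complex
reductive Poisson--Lie groups}, Banach Center Publ. {\bf 51} (2000).

\bibitem{Ko} B. Kostant, {\it Lie algebra cohomology and the generalized Borel--Weil theorem},
Ann. of Math. (2) {\bf 74} (1961), 329--387.

\bibitem{LY} J.-H. Lu and M. Yakimov, {\it Group orbits and regular partitions of Poisson
manifolds}, arXiv:math/0609732.

\bibitem{Sp} T. A. Springer, {\it Linear algebraic groups}, second edition, Birkh\"auser, 1998.

\end{thebibliography}

\end{document}
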